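# Orientational peak of molecular liquids and glasses: Derivation of the isotope law and of static sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The center of mass spectra of molecular mode-coupling theory show an orientational peak well below the high frequency peak. So far this peak is known from numerical work on particular models. We derive it for arbitrary linear molecules, without a diagonal or weak-coupling approximation. For every moment of inertia $I$ we prove a lower bound on the low frequency spectral weight. Under two static non-degeneracy conditions we prove that the spectra converge for $I\to\infty$ to a unique function of $\omega\sqrt I$. The weight of the peak is the difference between the non-ergodicity parameters with and without locked orientations. Its second and fourth moments also follow from static quantities and give a criterion for oscillatory behavior. For dipolar hard spheres we show in two limits that the peak has no dispersion. Contrary to an earlier conclusion, the isotope law does not require orientational modes with $q\approx0$. For a schematic model all conditions are verified explicitly.

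## I. INTRODUCTION

For the $\alpha$- and $\beta$-relaxation of glass forming liquids, mode-coupling theory (MCT) provides asymptotic laws whose amplitudes follow from the static structure [1]. Much less is known analytically at microscopic frequencies, where the boson peak is found. For hard spheres, Götze and Mayr obtained an anomalous oscillation peak and explained it by a stiff-glass approximation [2]. For molecular and network glasses, rotational motion has long been suspected to contribute [3]. Dispersionless bands in the dynamical structure factor and the role of molecular rotations are still being studied by simulation [4,5].

Theenhaus, Schilling, Latz and Letz [6] solved the molecular MCT equations [7] numerically for dipolar hard spheres (DHS). They found an *orientational peak* (op) in the center of mass spectrum. Its position hardly depends on $q$ and, for the three moments of inertia studied, varies approximately as $I^{-1/2}$. The same peak was then found for hard ellipsoids, in MCT [8,9] and in simulation [9], together with a plateau which develops as $I$ grows. The bare frequencies scale as $I^{-1/2}$ only at $q=0$. From this, Refs. [6,9] concluded that the op must come from orientational modes with $q\approx0$, and so from medium range orientational order.

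The mathematical work on MCT has addressed other questions. Existence, uniqueness and the maximum property of the non-ergodicity parameters are known for simple liquids [10,11], for mixtures [12] and for several decay channels [13]. The long time limit is known to exist for one channel with friction [14], and scaling equations for the structural relaxation have been derived for several channels [15]. Two observations are close to our starting point: opening a channel shifts the glass transition [16], and a decoupling limit need not commute with $t\to\infty$ [17]. We know of no derivation of the op, of its weight or of its isotope law.

Such a derivation is the purpose of this paper. The idea is to compare the liquid with a *locked* system, which has the same static structure but no rotational currents. The locked system is more strongly arrested, and the excess of arrested weight is released on the frequency scale $(k_BT/I)^{1/2}$.

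Sections II A and II B collect the equations. The bound for arbitrary $I$, the isotope law and the sum rules are derived in Secs. II C, II D and II E. Section II F treats the $q$-dependence for DHS, and Sec. III a schematic model. Conclusions are drawn in Sec. IV, and two steps of the proof are given in appendices.

## II. EQUATIONS OF MOTION

### A. Mori equation and mode-coupling approximation

We consider rigid linear molecules of mass $M$ and use the equations of Ref. [6]. As there, the regular damping is zero, $q$ takes finitely many positive values, and $l$ has a finite cutoff, which here is arbitrary. All matrices are block diagonal in $q$ and $m$ and contain the blocks of all wave numbers. We write $P\succeq Q$ if $P-Q$ is positive semidefinite.

The normalized correlator $\Phi(t)=S^{-1/2}S(t)S^{-1/2}$ and the current-density correlator $j^\alpha(t)=iS^\alpha(t)S^{-1/2}$, with $\alpha=T,R$, obey

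$$\dot\Phi=-B^\dagger j,\qquad \frac{dj}{dt}=J\Big[B\Phi-\int_0^t m(t-t')\,j(t')\,dt'\Big], \tag{1}$$

with $\Phi(0)=1$, $j(0)=0$ and

$$B=\begin{pmatrix}B_T\\ B_R\end{pmatrix}=\begin{pmatrix}q\\ \sqrt{l(l+1)}\end{pmatrix}S^{-1/2},\qquad J=v^2\Pi_T+\epsilon^2\Pi_R . \tag{2}$$

Here $v^2=k_BT/M$ and $\epsilon^2=k_BT/I$. The projectors $\Pi_T$ and $\Pi_R$ select the translational and rotational currents, and there is no rotational current for $l=0$. Note that $B_TB_T^\dagger\succ0$.

The memory kernel is

$$m(t)=\mathcal F[\Phi(t)],\qquad \mathcal F[P]\equiv\mathcal F[P,P]. \tag{3}$$

The symmetric bilinear functional $\mathcal F$ depends on the static structure only. It satisfies [13]

$$\mathcal F[P,Q]\succeq0\quad\text{for}\quad P,Q\succeq0 . \tag{4}$$

By a *correlation function* we mean a function $\int\cos(\omega t)\,\mu(d\omega)$ with a finite, even, positive semidefinite measure $\mu$. The density of $\mu$ is the correlation spectrum divided by $\pi$.

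We use the following theorem (Ref. [13], Sec. IV). Equations (1) and (3) have a unique solution, and $\Phi$ and $m$ are correlation functions. Let $\Phi^{(0)}=1$, and let $\Phi^{(n+1)}$ solve Eq. (1) with the given kernel $\mathcal F[\Phi^{(n)}]$. Then the $\Phi^{(n)}$ are correlation functions and converge to $\Phi$ uniformly on bounded time intervals. (They are the even members of the sequence in Ref. [13].)

The locked system is the case $\epsilon=0$, for which the same theorem holds with one channel. Since $\|\Phi(t)\|\le1$, the kernel is bounded independently of $\epsilon$. Gronwall's inequality therefore bounds $j$ on any interval $[0,t_0]$. Applied to the difference of two solutions it gives

$$\|\Phi(t)-\Phi^{\rm lock}(t)\|\le c(t_0)\,\epsilon^2,\qquad t\le t_0,\quad \epsilon\le1 . \tag{5}$$

This estimate does not reach the times $t\sim1/\epsilon$ at which the op arises.

Instead of Laplace transforms we use the averages $\langle h\rangle_s=s\int_0^\infty e^{-st}h(t)\,dt$. We put

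$$G(s)=\langle\Phi\rangle_s=\int\frac{s^2}{s^2+\omega^2}\,\mu(d\omega),\qquad N(s)=\langle m\rangle_s . \tag{6}$$

The matrix $G(s)$ increases with $s$, from the elastic weight $\mu(\{0\})$ to the total weight. Equation (1) becomes

$$1-G(s)=B^\dagger\big[s^2J^{-1}+BB^\dagger+N(s)\big]^{-1}B . \tag{7}$$

For the locked system only the $T$-currents are retained in Eq. (7).

### B. Static equations

For $N\succeq0$ and $0\le\sigma\le\infty$ we define a matrix $\mathcal T_\sigma(N)$ by

$$x^\dagger\mathcal T_\sigma(N)\,x=\min_y\big\{|x-B^\dagger y|^2+y^\dagger Ny+\sigma^2|y_R|^2\big\}. \tag{8}$$

For $\sigma=\infty$ the minimum is restricted to $y_R=0$. Whenever the inverse exists,

$$\mathcal T_\sigma(N)=1-B^\dagger(\sigma^2\Pi_R+BB^\dagger+N)^{-1}B .$$

Equation (8) shows that $0\preceq\mathcal T_\sigma(N)\preceq1$ and that $\mathcal T_\sigma(N)$ increases with $N$ and with $\sigma$. As a minimum of continuous functions, it is also continuous along decreasing sequences of $N$. Equation (7), including the locked case, now reads

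$$G(s)=\mathcal T_{s/\epsilon}\big(N(s)+s^2v^{-2}\Pi_T\big). \tag{9}$$

We apply the usual monotone iteration [11–13]. Starting from $1$, the iterates of $P\mapsto\mathcal T_\sigma(\mathcal F[P])$ decrease to a solution of

$$F_\sigma=\mathcal T_\sigma(\mathcal F[F_\sigma]), \tag{10}$$

and by induction

$$0\preceq P\preceq\mathcal T_\sigma(\mathcal F[P])\quad\Longrightarrow\quad P\preceq F_\sigma . \tag{11}$$

The matrices $F_\sigma$ increase with $\sigma$ and contain neither $M$ nor $I$. $F_0$ is the ordinary non-ergodicity parameter, and $F_\infty$ is that of the locked system.

### C. A bound for arbitrary moment of inertia

We need two inequalities for the average $\langle\cdot\rangle_s$. By scaling it suffices to take $s=1$. The convexity of $1/(1+u)$ gives

$$\langle\cos at\,\cos bt\rangle=\frac12\sum_\pm\frac1{1+(a\pm b)^2}\ \ge\ \frac1{1+a^2+b^2}\ \ge\ \langle\cos at\rangle\langle\cos bt\rangle .$$

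Direct evaluation gives

$$\langle(1-\cos at)^2\rangle=\frac{6a^4}{(1+a^2)(1+4a^2)}\ \le\ 6\,\langle1-\cos at\rangle^2 .$$

By the Schwarz inequality the second bound extends to a product with two different frequencies.

Let $\Phi$ be any correlation function and $D(t)=\Phi(0)-\Phi(t)\succeq0$. The measure $\mathcal F[\mu(da),\mu(db)]$ is positive by Eq. (4). Integrating both inequalities with it yields

$$\langle\mathcal F[\Phi]\rangle_s\succeq\mathcal F[\langle\Phi\rangle_s],\qquad 0\preceq\langle\mathcal F[D]\rangle_s\preceq6\,\mathcal F[\langle D\rangle_s]. \tag{12}$$

The first relation holds although $\mathcal F$ need not be convex and $\Phi$ may oscillate.

Now fix $s>0$ and put $\sigma=s/\epsilon$. The inequality $\langle\Phi^{(n)}\rangle_s\succeq F_\sigma$ is true for $n=0$. If it is true for $n$, then Eqs. (9), (12) and (10) give

$$\langle\Phi^{(n+1)}\rangle_s\succeq\mathcal T_\sigma\big(\langle\mathcal F[\Phi^{(n)}]\rangle_s\big)\succeq\mathcal T_\sigma(\mathcal F[F_\sigma])=F_\sigma .$$

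Letting $n\to\infty$ we obtain an extension of the maximum property to nonzero frequency.

**Result 1.** *For all vertices, all $M$ and $I$, and all $s>0$,*

$$G(s)\succeq F_{s/\epsilon}. \tag{13}$$

For $s\to0$ this reduces to $\mu(\{0\})\succeq F_0$ and $\mu^{\rm lock}(\{0\})\succeq F_\infty$. For $s=\epsilon\sigma$ and any $a>0$, Eq. (6) gives

$$\mu\Big(|\omega|>a\sqrt{k_BT/I}\Big)\preceq\Big(1+\frac{\sigma^2}{a^2}\Big)(1-F_\sigma).$$

The right hand side does not depend on $I$. Thus, up to the error $\sigma^2/a^2$, a weight $F_\sigma-F_0$ in addition to $F_0$ lies below the frequency $a\sqrt{k_BT/I}$.

### D. The isotope law

From the locked solution we form $K=BB^\dagger+\mathcal F[F_\infty]$ and

$$X=\begin{pmatrix}(K^{TT})^{-1}&0\\0&0\end{pmatrix},\qquad H=\begin{pmatrix}-(K^{TT})^{-1}K^{TR}\\1\end{pmatrix},$$

$$A=XB,\qquad Y=H^\dagger B,\qquad L=H^\dagger KH .$$

Then $1-F_\infty=B^\dagger XB$, and block inversion gives

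$$(\sigma^2\Pi_R+K)^{-1}=X+H(\sigma^2+L)^{-1}H^\dagger . \tag{14}$$

Physically, $L$ is the rotational stiffness after the positions have adjusted, and $Y$ is the torque which the lock has to sustain.

The stability matrix of the locked system is the positive linear map

$$\mathcal C[P]=2A^\dagger\mathcal F[F_\infty,P]\,A . \tag{15}$$

We impose two static conditions.

**(A)** $F_\infty\succ0$, and the spectral radius of $\mathcal C$ is less than one.

**(B)** ${\rm tr}\,\big(Z\,\mathcal F[1,B^\dagger ZB]\big)>0$ for every nonzero $Z\succeq0$ which has only a $TT$-block.

Condition (A) says that the locked system is a glass away from its own bifurcations. The actual system may be a liquid or a glass. From $XKX=X$ one finds $\mathcal C[F_\infty]=2F_\infty(1-F_\infty)$. Hence

$$F_\infty\succ\tfrac12\quad\text{implies (A)}. \tag{16}$$

The trace in (B) is never negative. For diagonal correlators, (B) only asks that each correlator occur in its own translational kernel with some nonzero vertex. Appendix A shows that (A) and (B) exclude undamped oscillations of the locked system:

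$$\mu^{\rm lock}=F_\infty\,\delta_0+\mu^c,\qquad \mu^c\ \text{has no atoms}. \tag{17}$$

**Result 2.** *Assume (A) and (B). There is exactly one correlation function $\Psi(\tau)=\int\cos(x\tau)\,\nu(dx)$ with*

$$\Psi(0)=F_\infty,\qquad \langle\Psi\rangle_\sigma=\mathcal T_\sigma\big(\langle\mathcal F[\Psi]\rangle_\sigma\big)\quad\text{for all }\sigma>0 . \tag{18}$$

*It depends on neither $M$ nor $I$. For $I\to\infty$, $\Phi(\tau\sqrt{I/k_BT})$ converges to $\Psi(\tau)$ in mean square on bounded intervals. For every continuous $g$ which vanishes at infinity,*

$$\lim_{I\to\infty}\int g\Big(\omega\sqrt{I/k_BT}\Big)\,\mu(d\omega)=\int g(x)\,\nu(dx). \tag{19}$$

The proof has four steps.

*(i) $F_\sigma\to F_\infty$ for $\sigma\to\infty$.* By (A) the series $E=\sum_{n\ge0}\mathcal C^n[1]\succeq1$ converges, and $\mathcal C[E]=E-1$. For small $\delta>0$ the matrix $P=F_\infty-\delta E$ is positive, and

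$$\mathcal T_\infty(\mathcal F[P])=F_\infty-\delta\,\mathcal C[E]+O(\delta^2)=P+\delta\cdot1+O(\delta^2)\succ P .$$

Block inversion as in Eq. (14) shows that $\mathcal T_\sigma(\mathcal F[P])\to\mathcal T_\infty(\mathcal F[P])$. For large $\sigma$, Eq. (11) therefore gives $F_\infty-\delta E\preceq F_\sigma\preceq F_\infty$.

*(ii) The weight on the scale $\epsilon$ is $F_\infty$.* Let $\nu_\epsilon$ be the measure $\mu$ expressed in the variable $x=\omega/\epsilon$. By Helly's theorem, every sequence $\epsilon\to0$ has a subsequence along which Eq. (19) holds for some $\nu$. Let $\Psi$ be the correlation function of this $\nu$. Then $G(\epsilon\sigma)\to\langle\Psi\rangle_\sigma$.

For fixed $s$ and small $\epsilon$, Result 1 gives $F_\sigma\preceq G(\epsilon\sigma)\preceq G(s)$. By Eq. (5), $G(s)\to G^{\rm lock}(s)$, and by Eq. (17) the latter tends to $F_\infty$ for $s\to0$. Thus

$$F_\sigma\preceq\langle\Psi\rangle_\sigma\preceq F_\infty . \tag{20}$$

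With step (i) we get $\Psi(0)=F_\infty$.

*(iii) The fast motion drops out of the kernel.* Since $\mathcal F$ is quadratic, two fast oscillations could produce a slow beat. We have to show that this contribution vanishes.

Along the subsequence choose $a_\epsilon\to\infty$ so slowly that $\epsilon a_\epsilon\to0$ and $\nu_\epsilon([-a_\epsilon,a_\epsilon])\to F_\infty$. This is possible by step (ii). Split $\mu=\mu^<+\mu^>$ at $|\omega|=\epsilon a_\epsilon$, and $\Phi=\Phi^<+\Phi^>$ accordingly.

The rescaled $\mu^<$ converges to $\nu$ without loss of weight. Hence $\Phi^<(\tau/\epsilon)\to\Psi(\tau)$ uniformly on bounded intervals. Without rescaling, $\mu^<\to F_\infty\delta_0$ weakly, while $\mu\to\mu^{\rm lock}$ by Eq. (5). Therefore $\mu^>\to\mu^c$.

Now consider

$$\big\langle{\rm tr}\,(\Phi^>)^2\big\rangle_s=\iint\frac{s^2}{s^2+(\omega-\omega')^2}\,{\rm tr}\big[\mu^>(d\omega)\,\mu^>(d\omega')\big].$$

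This expression increases with $s$. Its upper limit at $s=\epsilon\sigma$ is thus bounded by the same integral with $\mu^c$ and any fixed $s>0$. That bound vanishes for $s\to0$, because $\mu^c$ has no atoms.

It follows that $\Phi(\tau/\epsilon)\to\Psi(\tau)$ in mean square with weight $e^{-\sigma\tau}$, and so $N(\epsilon\sigma)\to\langle\mathcal F[\Psi]\rangle_\sigma$. Since $\sigma^2\Pi_R+BB^\dagger\succ0$, we may pass to the limit in Eq. (7) at $s=\epsilon\sigma$. This gives Eq. (18).

*(iv) Uniqueness.* Appendix B shows that Eq. (18) has only one solution. All subsequences therefore have the same limit, which completes the proof.

Let us add three remarks. First, Eq. (19) is an isotope law for the entire line shape, for all $q,l,l',m$ at once. Second, $F_\infty$ is the plateau between the translational transient and the decay on the time scale $1/\epsilon$. Third, (A) and (B) survive small changes of the control parameters. Indeed, $F_\infty$ is continuous under such changes: the strict inequality in step (i) bounds it from below, and Eq. (11) bounds its limit points from above. If the conditions hold on the glass transition line, Result 2 therefore holds on both sides of it. On the liquid side $\Psi$ contains the structural relaxation as well.

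### E. Sum rules

By Eq. (20), $\nu(\{0\})\succeq F_0$. We define the orientational spectrum as the positive measure $\nu_{op}=\nu-F_0\delta_0$, with moments $W_n=\int x^n\,\nu_{op}(dx)$.

If $\Psi$ has no undamped oscillation, then $\nu(\{0\})=F_0$ and $\nu_{op}$ is purely inelastic. Appendix A proves this, and also proves that the following static condition suffices:

$${\rm tr}\,\big(Z\,\mathcal F[F_0,B^\dagger ZB]\big)>0\quad\text{whenever }Z\succeq0,\ B^\dagger ZB\ne0 . \tag{21}$$

The formulas below do not require Eq. (21).

Let $\Psi$ be any correlation function which solves Eq. (18), and put

$$d(\sigma)=F_\infty-\langle\Psi\rangle_\sigma=\int\frac{x^2\,\nu(dx)}{\sigma^2+x^2},\qquad R(\sigma)=\big\langle\mathcal F[F_\infty-\Psi]\big\rangle_\sigma .$$

Equation (18) then takes the form

$$d=B^\dagger\big[(\sigma^2\Pi_R+K-n)^{-1}-X\big]B,\qquad n=2\mathcal F[F_\infty,d]-R . \tag{22}$$

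For $\sigma\to\infty$ we have $d\to0$, and $R=O(\|d\|^2)$ by Eq. (12). Expanding with Eq. (14) gives

$$(1-\mathcal C)[d]=\sigma^{-2}\,Y^\dagger Y+O\big(\sigma^{-4}+\|d\|^2\big).$$

By (A), $1-\mathcal C$ is invertible. Hence $d=O(\sigma^{-2})$ and $\sigma^2d$ converges. By monotone convergence its limit is $W_2$.

For the next order, note that $F_\infty-\Psi(\tau)\preceq W_2\tau^2/2$, with equality to leading order in $\tau$. Dominated convergence gives $\sigma^4R\to6\mathcal F[W_2]$. Furthermore $d=W_2\sigma^{-2}-w(\sigma)\sigma^{-4}$, where

$$w(\sigma)=\int\frac{\sigma^2x^4}{\sigma^2+x^2}\,\nu(dx)$$

increases to $W_4$. Collecting the terms of order $\sigma^{-4}$ in Eq. (22) shows that this limit is finite and determines it.

**Result 3.** *Assume (A) and (B), and put $n_2=2\mathcal F[F_\infty,W_2]$. Then*

$$W_0=F_\infty-F_0,\qquad W_2=\sum_{k\ge0}\mathcal C^k[Y^\dagger Y], \tag{23}$$

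$$(1-\mathcal C)[W_4]=Y^\dagger LY+A^\dagger\big(6\mathcal F[W_2]-n_2Xn_2\big)A-A^\dagger n_2HY-Y^\dagger H^\dagger n_2A . \tag{24}$$

These relations have three consequences.

First, slow inelastic weight exists if and only if $Y\ne0$. This is equivalent to $F_\infty\ne F_0$. Indeed, $W_0=0$ implies $W_2=0$ and thus $Y=0$. Conversely, $Y=0$ makes $\Psi$ constant, and then $F_\infty=\nu(\{0\})=F_0$.

Second, for a diagonal element $k=(q,l,m)$ with nonzero weight, the root mean square frequency of the orientational spectrum is

$$\bar\omega_{op}(k)=\sqrt{\frac{k_BT}{I}}\ \sqrt{\frac{(W_2)_{kk}}{(F_\infty-F_0)_{kk}}}\ . \tag{25}$$

The prefactor of the isotope law thus follows without solving any equation of motion.

Third, one can test for oscillatory behavior. Suppose that $(\nu_{op})_{kk}$ has a density which does not increase for $x>0$. Then it is a mixture of uniform distributions on intervals $[-a,a]$ with $a\ge0$ (Khinchin's representation [18]). These have the moments $a^2/3$ and $a^4/5$, so the Schwarz inequality gives $5W_0W_4\ge9W_2^2$ for this element. Therefore

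$$5\,(W_0)_{kk}(W_4)_{kk}<9\,(W_2)_{kk}^2 \tag{26}$$

*guarantees a peak at nonzero frequency.* More precisely, for some smooth window $g\ge0$ with compact support in $x>0$, the integral $\int g(x-a)\,\nu_{kk}(dx)$ is larger at some $a>0$ than at $a=0$. It also vanishes for $a\to\infty$. By Eq. (19) the resulting maximum persists for all large $I$, at a frequency of order $I^{-1/2}$.

### F. Dipolar hard spheres

For the DHS model of Ref. [6], $\Phi$ is diagonal with elements $\phi_k$, and

$$m_k=\sum_{k'k''}V_{kk'k''}\,\phi_{k'}\phi_{k''} .$$

The vertices are symmetric in $k',k''$. They are non-negative numbers for $l=0$ and positive semidefinite $2\times2$ matrices for $l=1$. We label the center of mass modes by $q$. Their kernel is the sum of a hard sphere part, bilinear in the $\phi_q$, and a dipolar part.

These modes have $Y_q=0$. By Eq. (23), mode $q$ has slow inelastic weight exactly when a chain of nonzero elements of $\mathcal C$ links it to a dipolar mode with $Y_k\ne0$. We now show in two limits why this weight has no dispersion.

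**Near the hard sphere transition.** Let $C$ be the center of mass block of $\mathcal C$, and assume that it is irreducible. Let $\rho<1$ be its Perron eigenvalue, with positive right and left eigenvectors $e$ and $\hat e$, normalized by $\sum_qe_q=\hat e\cdot e=1$. In this paragraph all vectors have center of mass components only. We put $p_q=(F_\infty)_q$ and $\gamma(\sigma)=\hat e\cdot d(\sigma)$.

For a center of mass mode, Eq. (22) is equivalent to

$$A_q^2\,n_q=d_q-\frac{d_q^2}{1-p_q+d_q}\ .$$

The dipolar part of the kernel is a correlation function, so it contributes a term $r_q\ge0$ to the left side. By Eq. (12) the hard sphere part contributes $(Cd)_q+O(\|d\|^2)$, uniformly in $\sigma$. Since $d\ge0$ and $\hat e>0$, we have $\|d\|\le c\gamma$. Hence

$$(1-C)\,d=r+h,\qquad \|h\|\le c\,\gamma^2 ,$$

where $c$ denotes constants which depend only on the $p_q$ and the hard sphere input.

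We project on $\hat e$, as in the factorization theorem of the $\beta$-relaxation [1]. This gives $\hat e\cdot r\le(1-\rho)\gamma+c\gamma^2$. Because $r\ge0$, the same expression bounds $\|r\|$ up to a constant. The Perron eigenvalue is simple, so $1-C$ is invertible on the subspace $\hat e\cdot x=0$, even at $\rho=1$. We apply this inverse to $(1-C)(d-\gamma e)$ and use $\gamma\le\hat e\cdot W_0$.

**Result 4.** *Assume (A), (B) and irreducibility of $C$. For all $q$ and all $\sigma>0$,*

$$|d_q(\sigma)-e_q\gamma(\sigma)|\le\kappa\,\big(1-\rho+\hat e\cdot W_0\big)\,e_q\gamma(\sigma). \tag{27}$$

*The constant $\kappa$ depends only on the $p_q$ and the hard sphere input. It stays finite when $C$ tends to an irreducible matrix with $\rho=1$.*

Thus the transform of the line shape factorizes with a uniform *relative* error, whatever the dipolar dynamics may be. Taking $\sigma\to\infty$ and $\sigma\to0$ shows that the mean square frequency of the inelastic weight is independent of $q$ to the same accuracy.

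The error vanishes when the dipolar vertices in $m_q$ tend to zero and the packing fraction decreases to its critical hard sphere value. To see this, note that by Eq. (11) the hard sphere form factor is a lower bound for $(F_0)_q\le p_q$. Any limit of the $p_q$ solves the critical hard sphere equation and so cannot exceed the critical form factor. Hence $\hat e\cdot W_0\to0$, and $C$ tends to the critical stability matrix, for which $\rho=1$.

**Stiff glass.** Following the idea of Ref. [2], we multiply all vertices by $\lambda\to\infty$ at fixed $B$. Now $M$ and $I$ are *fixed and arbitrary*. We put $u_{kk'}=\sum_{k''}V_{kk'k''}$ and assume $U_k=\sum_{k'}u_{kk'}\succ0$.

For a sufficiently large constant $c$ and large $\lambda$, the matrix $P=1-c/\lambda$ satisfies the premise of Eq. (11). Then (A) holds by Eq. (16), and Result 1 gives $0\le1-\phi_k(t)\le2c/\lambda$. Uniformly in $t$,

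$$m_k=\lambda U_k-2\lambda\sum_{k'}u_{kk'}(1-\phi_{k'})+O(1/\lambda). \tag{28}$$

Let $\alpha_k$ be the measure $\omega^2\mu_k(d\omega)$ in the variable $z=\omega^2/\lambda$, and put $s^2=\lambda w$. Equation (7) yields

$$g_k(w)\equiv\lambda(1-G_k)=\int\frac{\alpha_k(dz)}{w+z}\ \longrightarrow\ B_k^\dagger(wJ^{-1}+U_k)^{-1}B_k=\sum_\beta\frac{a_{k\beta}}{w+z_{k\beta}}\ . \tag{29}$$

The $z_{k\beta}$ are the eigenvalues of $JU_k$. There are two for a dipolar mode and one, $z_q$, for a center of mass mode.

For the latter, Eq. (7) reads exactly

$$g_q=\frac{v^2B_q^2}{w+\zeta-\Sigma/\lambda},\qquad \zeta=v^2\Big(U_q+\frac{B_q^2}{\lambda}\Big),\qquad \Sigma=v^2(\lambda U_q-N_q).$$

Since $\Sigma\to0$ for $w\to\infty$, the measure $\alpha_q$ has weight $v^2B_q^2$ and mean $\zeta$. Together with Eqs. (28) and (29) this gives

$$\lambda\int\frac{(z-\zeta)^2}{w+z}\,\alpha_q(dz)=(w+\zeta)\,g_q\,\Sigma\ \longrightarrow\ 2v^4B_q^2\sum_{k\beta}\frac{u_{qk}\,a_{k\beta}}{w+z_{k\beta}}\ .$$

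Convergence of these Stieltjes transforms for all $w>0$ implies convergence of the measures on continuous test functions with compact support.

**Result 5.** *For any $I$, in this sense and away from its own line at $z_q$, the center of mass spectrum obeys*

$$\lambda\,\alpha_q\ \longrightarrow\ 2v^4B_q^2\sum_{z_{k\beta}\ne z_q}\frac{u_{qk}\,a_{k\beta}}{(z_{k\beta}-z_q)^2}\ \delta_{z_{k\beta}} . \tag{30}$$

The spectrum consists of oscillatory lines at $\omega^2=\lambda z_{k\beta}$. Their weights depend on $q$, but their positions do not. For the lower dipolar branch, expanding $\det(U_k-zJ^{-1})=0$ gives

$$z_{k-}=\frac{k_BT}{I}\Big(U_k^{RR}-\frac{|U_k^{TR}|^2}{U_k^{TT}}\Big)\Big[1-\frac MI\,\Big|\frac{U_k^{TR}}{U_k^{TT}}\Big|^2+O(I^{-2})\Big]. \tag{31}$$

This is the isotope law with its leading correction. It holds for dipolar modes of *every* wave number.

## III. SCHEMATIC MODEL

The Bosse-Krieger model [19] was used in Ref. [6] to mimic DHS. Without friction it reads

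$$\ddot\phi_a+\Omega_a^2\phi_a+\Omega_a^2\int_0^t m_a(t-t')\,\dot\phi_a(t')\,dt'=0,$$

$$m_0=\xi_1\phi_0^2+\xi_2\phi_1^2,\qquad m_1=\xi_3\phi_0\phi_1,$$

with positive $\xi_i$. This is Eq. (1) with diagonal matrices, $B=1$, $v=\Omega_0$ and $\epsilon=\Omega_1$. Mode 0 has only a $T$-current and mode 1 only an $R$-current.

Here $F_\infty={\rm diag}(p,1)$, where $p$ is the largest root in $(0,1)$ of

$$\frac p{1-p}=\xi_1p^2+\xi_2 . \tag{32}$$

Condition (B) holds because $\xi_1>0$. If $\xi_1+4\xi_2>4$, then $p>1/2$ and (A) holds by Eq. (16). Writing $F_0={\rm diag}(f_0,f_1)$, condition (21) holds whenever $f_0>0$.

Results 2 and 3 are therefore valid without further assumption for $\xi_1+4\xi_2>4$. This covers all states on path A' of Ref. [6], and those on path B' with $\xi_1>3$, in the liquid as well as in the glass.

With $\rho=2\xi_1p(1-p)^2$, the sum rules for $\phi_0$ become

$$W_0=p-f_0,\qquad W_2=\frac{2\xi_2(1-p)^2}{1-\rho},$$

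$$W_4=(4+\xi_3p)\,W_2+\frac{W_2^2}{1-\rho}\Big[6\xi_1(1-p)^2-\frac1{1-p}\Big]. \tag{33}$$

As an example take $\xi_1=8/3$, $\xi_2=3/2$ and $\xi_3=10$, which has the ratio $\xi_2/\xi_3=0.15$ of Ref. [6]. Then

$$p=\tfrac34,\qquad \rho=\tfrac14,\qquad W_2=\tfrac14,\qquad W_4=\tfrac{21}8 .$$

The matrix $P={\rm diag}(0.71,\,61/71)$ satisfies the premise of Eq. (11). For mode 1 there is equality, and for mode 0

$$\tfrac83(0.71)^2+\tfrac32\big(\tfrac{61}{71}\big)^2>2.45>\tfrac{71}{29}.$$

Hence $W_0\le0.04$ and $5W_0W_4\le0.525<9/16=9W_2^2$. By Eq. (26), the spectrum of $\phi_0$ has an oscillation peak at a frequency of order $\Omega_1$ for all small $\Omega_1/\Omega_0$.

The model also shows why a weak coupling can produce a visible op. At $\xi_1=4$, Eq. (32) becomes $p(2p-1)^2=\xi_2(1-p)$. For $\xi_3<2$ and small $\xi_2$ one has $f_0=1/2$ and $f_1=0$, so that $W_0\simeq\sqrt{\xi_2}/2$. At the glass transition the weight grows as the square root of the coupling.

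## IV. DISCUSSION AND CONCLUSIONS

We have derived the orientational peak from the nonlinear equations of molecular MCT. For large $I$ the correlators first decay to the non-ergodicity parameter $F_\infty$ of the locked system. Their further evolution is given by a unique function of $t/\sqrt I$, which solves Eq. (18). The numerical observation of Refs. [6,9] thereby becomes a theorem on the whole line shape, valid for any linear molecule which satisfies (A) and (B). The weight of the peak, its frequency and a test for oscillatory behavior follow from the static equations (23)–(26).

The results also change the interpretation of the isotope effect. The bare frequencies contain the term $q^2k_BT/M$, which is why the law $I^{-1/2}$ was taken in Refs. [6,9] to single out $q\approx0$. In a cage, however, the translations follow the rotations without inertia, and $M$ drops out at every wave number. This is seen in Eq. (18) and, explicitly, in Eq. (31). Result 2 holds even for a grid with no small wave numbers. Medium range order may well increase the weight of the peak and lower its frequency, and Eq. (23) allows this to be quantified. The isotope effect itself is no evidence for such order.

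Some limitations remain. All statements concern MCT with finitely many modes. Results 1 and 5 hold at the physical moment of inertia, whereas Results 2–4 describe $I\to\infty$, and we have no rate for this limit. The convergence is that of spectra at arbitrarily fine but fixed scaled resolution. We have verified (A) and (B) for the schematic model, and (A) for the stiff glass, but we have not evaluated them for the DHS states of Ref. [6]. Finally, Eq. (26) is only a sufficient criterion, and we have not proved that the spectrum is monotone in the liquid.

The sum rule for the weight can be tested by simulation. One starts from equilibrated configurations and runs them once with and once without rotational motion. In the glass, and for large $I$, the difference between the two plateaus of the center of mass correlator should equal the area of the orientational peak.

## APPENDIX A: ABSENCE OF UNDAMPED OSCILLATIONS

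Without friction the argument of Ref. [14] does not apply directly. We use instead that a linear self-coupling forbids poles, an idea familiar from the Dyson equation of random matrix theory [20].

The locked equation and Eq. (18) both have the form

$$1-G(s)=s^{-1}B^\dagger\mathcal Z(s)^{-1}B,\qquad \mathcal Z(s)=s\,\mathcal I+s^{-1}BB^\dagger+\hat m(s), \tag{A1}$$

where $\hat m$ is the Laplace transform of the kernel. In the locked case only $T$-currents occur and $\mathcal I=v^{-2}$. For Eq. (18), $\mathcal I=\Pi_R$. Let $\mu$ denote the spectral measure of the solution. By Eqs. (13) and (20), $\mu(\{0\})\succeq F$, with $F=F_\infty$ in the first case and $F=F_0$ in the second.

For ${\rm Re}\,s>0$ the matrix $\mathcal Z$ is analytic and has a positive definite hermitian part. The same is then true of $\mathcal Z^{-1}$, and Eq. (A1) extends to this half plane. Put $s=\eta+i\omega_0$ with $\omega_0\ne0$. By the Herglotz representation the limits

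$$Q=\lim_{\eta\downarrow0}\eta\,\mathcal Z\succeq0,\qquad Z=\lim_{\eta\downarrow0}\eta\,\mathcal Z^{-1}\succeq0$$

exist, and $Q$ is the atom of the kernel at $\omega_0$. Multiplying $\mathcal Z\mathcal Z^{-1}=1$ by $\eta^2$ gives $QZ=0$. Multiplying Eq. (A1) by $\eta$ gives $\mu(\{\omega_0\})=B^\dagger ZB/\omega_0^2$.

On the other hand, Eqs. (3) and (4) imply

$$Q=\sum_{a+b=\omega_0}\mathcal F\big[\mu(\{a\}),\mu(\{b\})\big]\succeq2\mathcal F\big[F,\mu(\{\omega_0\})\big].$$

Thus ${\rm tr}\,(Z\,\mathcal F[F,B^\dagger ZB])=0$. In the locked case, (B) and $F_\infty\succ0$ force $\mu(\{\omega_0\})=0$. In the other case Eq. (21) does so.

Finally, suppose that $\mu$ has no atom away from zero. Then $N(0+)=\mathcal F[P]$ with $P=\mu(\{0\})$. We insert a fixed vector $y$ in Eq. (8), let $s\to0$, and minimize afterwards. This gives $P\preceq\mathcal T_\infty(\mathcal F[P])$ in the locked case and $P\preceq\mathcal T_0(\mathcal F[P])$ in the other. By Eq. (11), $P\preceq F$, and hence $P=F$.

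## APPENDIX B: UNIQUENESS OF THE SCALING FUNCTION

Equation (18) has no translational inertia and is not covered by the theorem of Ref. [13]. Let $\Psi_1$ and $\Psi_2$ be two correlation functions which solve it, with kernels $m_1$ and $m_2$.

The expansion of Eq. (22) used only (A), and it shows that both have a finite second moment. Hence $\dot m_i$ is bounded. The function $n_i(\sigma)$ of Eq. (22) is the Laplace transform of $-\dot m_i$. The last term of Eq. (14) is the transform of a function bounded by $c\tau$.

In the convolution algebra with norm $\int_0^\infty e^{-b\tau}\|\cdot\|\,d\tau$, all these functions tend to zero for $b\to\infty$. The Neumann series therefore gives

$$X_i(\sigma)\equiv(\sigma^2\Pi_R+K-n_i)^{-1}=X+\hat x_i(\sigma),$$

where the norm of $x_i$ also tends to zero.

Put $\Delta=\Psi_1-\Psi_2$ and $\delta m=m_1-m_2=\mathcal F[\Psi_1+\Psi_2,\Delta]$. The resolvent identity gives $\hat\Delta=B^\dagger X_1\,\widehat{\delta m}\,X_2B$. In the time domain, with $*$ denoting convolution,

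$$\Delta=A^\dagger\delta m\,A+B^\dagger(x_1*\delta m)A+A^\dagger(\delta m*x_2)B+B^\dagger(x_1*\delta m*x_2)B . \tag{B1}$$

We show that the first term is a contraction at every time. With $E$ from step (i), define $\|P\|_E=\|E^{-1/2}PE^{-1/2}\|$. Then $\mathcal C[E]\preceq\theta E$ with $\theta=1-1/\|E\|<1$.

For $-F_\infty\preceq\Psi\preceq F_\infty$ and $-E\preceq P\preceq E$, Eq. (4) gives

$$2\big(\mathcal F[F_\infty,E]\mp\mathcal F[\Psi,P]\big)=\mathcal F[F_\infty+\Psi,E\mp P]+\mathcal F[F_\infty-\Psi,E\pm P]\succeq0 .$$

Each $\Psi_i(\tau)$ lies between $-F_\infty$ and $F_\infty$, because it is a correlation function with initial value $F_\infty$. Hence

$$\|A^\dagger\delta m(\tau)A\|_E\le\theta\,\|\Delta(\tau)\|_E .$$

The quantity $\Delta_b=\sup_\tau e^{-b\tau}\|\Delta(\tau)\|_E$ is finite. Equation (B1) yields $\Delta_b\le[\theta+o(1)]\,\Delta_b$ for $b\to\infty$. Therefore $\Delta=0$.
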